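\documentclass{article}

\usepackage{amsthm, amsmath, amsfonts}
\usepackage{tikz}
\usepackage{thmtools, thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{define}{Definition}[section]

\title{Hamilton cycles and bipartite holes: a proof by one move}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and Yolov extended Dirac's theorem by showing that every graph $G$ on three or more vertices with $\delta(G)\ge\widetilde{\alpha}(G)$ has a Hamilton cycle, where $\widetilde{\alpha}(G)$ is the bipartite-hole-number. We give a short, self-contained proof with no case analysis. Place the vertices around a circle. If two consecutive vertices are not adjacent, then one application of the hypothesis finds a block of vertices which can be cut out and moved between them, leaving fewer such pairs. Repeating this move also gives the algorithmic form of the theorem.
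\end{abstract}

\section{Introduction and statement of results}

Deciding whether a graph has a Hamilton cycle is NP-complete~\cite{karp}, so much of the subject concerns sufficient conditions. The model for these is due to Dirac~\cite{dirac}. Our graphs are finite and simple, and $\delta(G)$ is the minimum degree of $G$.

\begin{thm}[Dirac]
  \label{thm:dirac}
  Every graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ has a Hamilton cycle.
\end{thm}

McDiarmid and Yolov~\cite{my} found that $n/2$ can be replaced by a parameter measuring how large two sets of vertices can be without an edge joining them.

\begin{define}
  A pair of disjoint sets $S,T\subseteq V(G)$ is an \emph{$(s,t)$-bipartite-hole} if $|S|=s$, $|T|=t$ and no edge joins $S$ to $T$. The \emph{bipartite-hole-number} $\widetilde{\alpha}(G)$ is the minimum of $s+t-1$ over all positive integers $s,t$ for which $G$ has no such pair.
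\end{define}

The purpose of this note is to give a simpler proof of their main theorem.

\begin{restatable}[McDiarmid and Yolov]{thm}{mainthm}
  \label{thm:main}
  Every graph $G$ on $n\ge3$ vertices with $\delta(G)\ge\widetilde{\alpha}(G)$ has a Hamilton cycle.
\end{restatable}

The non-Hamiltonian graph $K_{r,r+1}$ has $\delta=r$ and $\widetilde{\alpha}=r+1$, so the bound cannot be lowered. Theorem~\ref{thm:dirac} is a special case: no graph has a $(1,n-\delta(G))$-bipartite-hole, and so $\widetilde{\alpha}(G)\le n-\delta(G)$.

Our proof uses a single operation on cyclic orders of the vertices, and relies on no lemma or earlier result. Iterating the operation recovers a second theorem from~\cite{my}.

\begin{restatable}[McDiarmid and Yolov]{thm}{algthm}
  \label{thm:alg}
  Given a graph $G$ on $n\ge3$ vertices, one can find in time $O(n^3)$ either a Hamilton cycle, or an $(s,\delta(G)+1-s)$-bipartite-hole for each $s=1,\ldots,\delta(G)$. The second outcome certifies that $\widetilde{\alpha}(G)>\delta(G)$.
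\end{restatable}

\section{Related work}

Theorem~\ref{thm:main} has been extended in several directions. Dragani\'c, Munh\'a Correia and Sudakov~\cite{dms} showed that its hypothesis forces cycles of all lengths, except in balanced complete bipartite graphs. Zhou, Broersma, Wang and Lu~\cite{zbwl} treated Hamilton-connectedness. Degree-sum versions appear in~\cite{ll,ehw,ct}, and cycles through all vertices of large degree in~\cite{llt,ehw}.

The original proof~\cite{my} first bounds the connectivity. It then takes a longest path, describes three ways of closing it into a cycle, and shows by counting that one of them is available. The shortest proofs we know of are contained in the work of Ellingham, Huang and Wei~\cite{ehw}, which yields two.
\begin{itemize}
  \item Case~1 in the proof of their Theorem~1.3 streamlines the original argument. It takes a Hamilton path in an edge-maximal counterexample and uses two different reroutings. Each has its own pair of sets and gives its own inequality, and the two inequalities are then added. The same scheme is used in~\cite{ct}.
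  \item The first part of the proof of their Theorem~1.5 follows the longest-cycle method of Chv\'atal and Erd\H{o}s~\cite{ce}. It uses two ways of lengthening a cycle, and then two different bipartite holes, according to how many neighbours a component outside the cycle has.
\end{itemize}
The proof below has one pair of sets, one use of the absence of holes, and one rerouting.

Several of its ingredients are borrowed. Splitting a path at the $s$th neighbour of an end, and looking for an edge from predecessors on the left to successors on the right, comes from~\cite{my}. Indeed, when $a=v_1$ our move is the `double nested flip' of that paper. Reducing the number of gaps in a cyclic order is Palmer's formulation~\cite{palmer} of the proof of Ore's theorem~\cite{ore}. Moving a block is a standard step in local search for the travelling salesman problem; see Lin~\cite{lin}.

What we believe to be new is to let \emph{either} end determine the splitting point, namely whichever first collects $s$ neighbours. The path arguments above always use the first end. The last end may then have too few neighbours beyond the split, and further reroutings are brought in to deal with this. With the symmetric choice the other end always has enough neighbours. The choice costs nothing, since a block can be inserted either way round.

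\section{Proof of the extremal condition}

A \emph{gap} in a cyclic order of $V(G)$ is a pair of consecutive vertices which are not adjacent in $G$. For $n\ge3$, a cyclic order without gaps is a Hamilton cycle.

\mainthm*
\begin{proof}
  Fix positive integers $s,t$ with $s+t-1\le\delta(G)$ such that $G$ has no $(s,t)$-bipartite-hole. Take a cyclic order $v_1,\ldots,v_n$ with as few gaps as possible, and suppose that it has a gap, say $v_nv_1$. Then all neighbours of $v_1$ and of $v_n$ lie among $v_2,\ldots,v_{n-1}$.

  Let $k$ be least such that one of $v_1,v_n$ has $s$ neighbours among $v_1,\ldots,v_k$; it exists since $\delta(G)\ge s$. Call this vertex $a$ (choosing either in a tie) and the other one $b$. Then $b$ has at most $s-1$ neighbours before $v_k$, so it has at least $t$ among $v_k,\ldots,v_n$. Thus the sets
  \[
    S=\{v_{i-1}: i\le k,\ av_i\in E(G)\}
    \quad\text{and}\quad
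    T=\{v_{j+1}: j\ge k,\ bv_j\in E(G)\}
  \]
  have sizes at least $s$ and $t$. They lie on opposite sides of $v_k$, so they are disjoint, and hence some edge joins them. That is, for some $1<i\le j<n$,
  \begin{equation}
    \label{eq:move}
    av_i,\quad bv_j\quad\text{and}\quad v_{i-1}v_{j+1}\quad\text{are edges of } G.
  \end{equation}

  Cut out the block $v_i,\ldots,v_j$ and insert it between $v_n$ and $v_1$, with $v_i$ next to $a$ and $v_j$ next to $b$ (see Figure~\ref{fig:move}). Every newly consecutive pair is one of the edges in~\eqref{eq:move}, and the gap $v_nv_1$ has gone. So the new order has fewer gaps, a contradiction.
\end{proof}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[thick,scale=0.85,
      dot/.style={circle,fill=black,inner sep=0pt,minimum width=4pt}]
    \foreach \h in {0,7.5} {
      \begin{scope}[xshift=\h cm]
        \draw (0,0) -- (1.4,0) (2.3,0) -- (3.7,0) (4.6,0) -- (6,0);
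        \draw[dotted] (1.4,0) -- (2.3,0) (3.7,0) -- (4.6,0);
        \draw[blue] (1.4,0) to[bend left=80] (4.6,0);
        \foreach \x in {0,1.4,2.3,3.7,4.6,6} { \node[dot] at (\x,0) {}; }
        \node at (0,0.35) {$v_1$};
        \node at (0.95,0.35) {$v_{i-1}$};
        \node at (2.4,0.35) {$v_i$};
        \node at (3.6,0.35) {$v_j$};
        \node at (5.1,0.35) {$v_{j+1}$};
        \node at (6,0.35) {$v_n$};
      \end{scope}
    }
    \draw[blue] (0,0) to[bend right=50] (2.3,0);
    \draw[blue] (3.7,0) to[bend right=50] (6,0);
    \node at (-0.1,-0.45) {$a$};
    \node at (6.1,-0.45) {$b$};
    \draw[blue] (7.5,0) to[bend right=45] (11.2,0);
    \draw[blue] (9.8,0) to[bend right=45] (13.5,0);
    \node at (7.4,-0.45) {$b$};
    \node at (13.6,-0.45) {$a$};
  \end{tikzpicture}
  \caption{The move, drawn with $a$ at each end. The curved edges replace the two dotted pairs and the gap $v_nv_1$. The block may be a single vertex.}
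  \label{fig:move}
\end{figure}

The algorithm simply repeats this move.

\algthm*
\begin{proof}
  Form the adjacency matrix and start from any cyclic order. While there is a gap, label one as $v_nv_1$, and test~\eqref{eq:move} for all $1<i\le j<n$ and both ways of naming $v_1,v_n$ as $a,b$. If some test succeeds, move the block. A round takes time $O(n^2)$ and each move reduces the number of gaps, so there are at most $n$ moves. If no gap remains, we have a Hamilton cycle.

  Suppose instead that in some round every test fails. For each $s=1,\ldots,\delta(G)$, put $t=\delta(G)+1-s$ and form $S$ and $T$ as in the previous proof, in time $O(n)$. No edge joins them, so they contain an $(s,t)$-bipartite-hole. Passing to subsets gives a hole for all positive $s,t$ with $s+t-1\le\delta(G)$, and therefore $\widetilde{\alpha}(G)>\delta(G)$.
\end{proof}

\section{Concluding remarks}

Since the move separates only two consecutive pairs besides the gap, it is easy to protect prescribed edges. Let $F$ be a union of vertex-disjoint paths on $V(G)$ with $m$ edges in all, not necessarily edges of $G$. If $n\ge3$ and $\delta(G)\ge\widetilde{\alpha}(G)+m$, then $G\cup F$ has a Hamilton cycle containing $F$.

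To see this, take $s,t$ with $s+t-1=\widetilde{\alpha}(G)$ such that $G$ has no $(s,t)$-bipartite-hole. Allow only cyclic orders in which each edge of $F$ is a consecutive pair, and do not count these pairs as gaps. In choosing $k$ and forming $S$, ignore each $v_i$ with $v_{i-1}v_i\in E(F)$; such a $k$ exists as $\delta(G)-m\ge s$. In forming $T$, ignore each $v_j$ with $v_jv_{j+1}\in E(F)$. The ignored vertices of the first kind before $v_k$, and those of the second kind from $v_k$ onwards, correspond to distinct edges of $F$. Hence $|T|\ge\delta(G)-(s-1)-m\ge t$, and we obtain a move which removes a gap and keeps $F$ intact.

With $m=1$ this is the theorem of Zhou, Broersma, Wang and Lu~\cite{zbwl}: if $\delta(G)\ge\widetilde{\alpha}(G)+1$, then any two vertices of $G$ are the ends of a Hamilton path.

\end{document}
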